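# Ruling out curves for the $c_2$-invariant in $\phi^4$ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $c_2$-invariant of a Feynman graph is a sequence of residues, indexed by prime powers, which detects the geometry behind the Feynman period. Brown and Schnetz conjectured that in $\phi^4$ theory this geometry is never an elliptic curve. We prove this for the $c_2$-invariant as a function of prime powers, and we show that any K3 surface which occurs has Picard rank 20. Both results come from a gap in the Hodge numbers which is forced by conformal symmetry.

**Contents.** 1. Introduction · 2. Background · 3. The conformal quotient · 4. The Hodge gap · 5. Ruling out curves · 6. Higher dimensions

## 1. Introduction

In 2013 Brown and Schnetz [BS13] surveyed the **$c_2$-invariants** of primitive $\phi^4$ graphs up to ten loops. This invariant, due to Schnetz [Sch11], is obtained by counting points on the graph hypersurface over finite fields. Many of the sequences they found matched modular forms, of every weight from 3 to 8. None matched a form of weight 2, that is, an elliptic curve, although such forms appeared once vertices of degree greater than four were allowed. Their **no curves conjecture** says that this absence persists at all loop orders. Schnetz [Sch21] found no counterexample in a much larger search. He described identifying the special property of $\phi^4$ geometries behind such restrictions as the main problem in the field.

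Much of the theory developed since then concerns symmetries. Invariance under completion was proved for $p=2$ by Hu and Yeats [HY] and for all primes by Panzer and Yeats [PY]. The momentum and position space versions of the invariant were compared with the original in [BSY] and [Dor]. Esipova and Yeats [EY] showed that the value at $p$ determines the values at powers of $p$, modulo $p$. Particular geometries were identified in [BS12, Log, SY], and Brown and Doryn [BD] studied the Hodge type of the Feynman integrand. The evidence for the absence of curves has remained computational.

Here we prove that $\phi^4$ geometries are **rigid**. The $c_2$-invariant is carried by a single Hodge structure $M$, of some weight $w$, with $h^{0,w}(M)=1$, and we show that $h^{1,w-1}(M)=0$. The reason is that on the completed graph each propagator is the only conformal invariant of its degree, so it cannot be deformed. It follows that for all but finitely many primes $p$ there is a $u_p$, either zero or a $p$-adic unit, with
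$$c_2^{(p^r)}(G)\equiv -u_p^{\,r} \pmod{p^r}\qquad\text{for all } r\ge1 .$$
This excludes every curve of positive genus. The gap also forces K3 surfaces to have Picard rank 20, and hence to be modular. The last step from a Hodge gap to a congruence has a precedent in the bound of van der Geer and Katsura [GK] on the height of a Calabi–Yau variety.

Our results use prime powers. For an elliptic curve it is enough to know the invariant at primes and their squares. In [BS13] modularity is defined, for simplicity, by a congruence at primes alone. We do not exclude an agreement with a weight 2 form which holds at all primes but fails at infinitely many of their squares. The reductions of [BS12, Sch21] are valid at all odd prime powers, so they can never end in a curve of positive genus.

Section 2 fixes notation, moves the $c_2$-invariant to position space, and collects the tools we need. Section 3 expresses the invariant as the point count of a quotient by the conformal group. Section 4 proves the Hodge gap and Section 5 rules out curves. Section 6 treats K3 surfaces and discusses what remains.

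## 2. Background

The **graph polynomial** of a connected graph $G$ is $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, summed over spanning trees. Write $[\Psi_G]_q$ for its number of zeros over $\mathbb F_q$.

**Definition 2.1** (Theorem 2.9 of [Sch11]) — If $G$ has at least three vertices then $q^2$ divides $[\Psi_G]_q$, and the **$c_2$-invariant** is
$$c_2^{(q)}(G)\equiv [\Psi_G]_q/q^2 \pmod q .$$

Throughout, $\Gamma$ is a simple 4-regular graph with $n\ge 9$ vertices, $\infty$ is one of its vertices, and $G=\Gamma-\infty$ is connected. We call such a $G$ a **$\phi^4$ graph**. It has $h=n-2$ loops and $2h$ edges. Every primitive divergent graph of $\phi^4$ theory with at least seven loops has this form. Those with fewer loops have constant $c_2$-invariant by [Ste], so nothing is lost by omitting them.

**Conjecture 2.2** (No curves; Conjecture 26 of [BS13]) — *The $c_2$-invariant of a primitive graph in $\phi^4$ theory is never given by a modular form of weight 2.*

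"Almost all primes" means all but finitely many, where the exceptions may depend on the graph. The point counts of a variety over $\mathbb Q$ are well defined over fields of almost all characteristics.

### 2.1. Moving to position space

Let $Q(y)=y^1y^2+y^3y^4$. Let $A_q$ be the number of ways to assign a point $y_v\in\mathbb F_q^4$ to each vertex of $G$, up to a common translation, so that $Q(y_u-y_v)\neq0$ for every edge $uv$. The following is the position space description of the invariant studied by Doryn [Dor], following [BSY]. We include a proof of the form we need.

**Proposition 2.3** — $A_q\equiv -q^2c_2^{(q)}(G) \pmod{q^3}$.

*Proof.* Orient the set $E$ of edges of $G$. For a subspace $L\subseteq\mathbb F_q^E$ of dimension $d$ and a subset $E'\subseteq E$, let $z(L,E')$ count the $y\in L\otimes\mathbb F_q^4$ with $Q(y_e)=0$ for all $e\in E'$. Write $y=(a,b)$ with $a,b\in L\otimes\mathbb F_q^2$, so that $Q(y_e)=a_e\cdot b_e$. Detecting the equations with an additive character gives
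$$z(L,E')=q^{2d-|E'|}\sum_{\alpha\in\mathbb F_q^{E'}}q^{2\kappa(\alpha)},\tag{2.1}$$
where $\kappa(\alpha)$ is the corank of the bilinear form $\sum_{e\in E'}\alpha_ev_ev'_e$ on $L$. We also have
$$q^{\min(d,2)}\mid z(L,E').\tag{2.2}$$
Indeed, for fixed $a=(a^1,a^2)$ the solutions $b$ form a vector space. If $a^1,a^2$ are linearly dependent, this space has dimension at least $d$. Otherwise it contains $(a^2,-a^1)\ne0$. The group $GL_2(\mathbb F_q)$, whose order is divisible by $q$, acts freely on the independent pairs and preserves the dimension of the solution space. This proves (2.2).

Let $W\subseteq\mathbb F_q^E$ be the cut space and $W^\perp$ the cycle space. Both have dimension $h$. For $\alpha\in\mathbb P^1(\mathbb F_q)^E$ put
$$c(\alpha)=\dim\{(v,i)\in W\times W^\perp : i_e=\alpha_ev_e\text{ for all }e\},$$
where the equation means $v_e=0$ if $\alpha_e=\infty$. For $I\subseteq E$, let $t_I$ be the sum of $q^{2c(\alpha)}$ over all $\alpha$ which vanish on $I$. We evaluate $t_I$ in two ways.

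First group the terms by $J=\{e:\alpha_e=\infty\}$. Let $W_J$ consist of the vectors in $W$ which vanish on $J$, and let $\nu$ be the dimension of the space of cycles supported in $J$. Then $\dim W_J=h-|J|+\nu$, and the annihilator of $W_J$ is $W^\perp+\mathbb F_q^J$. So $(v,i)\mapsto v$ maps the space defining $c(\alpha)$ onto the radical of $\sum_{e\notin J}\alpha_ev_ev'_e$ on $W_J$, with kernel of dimension $\nu$. By (2.1),
$$q^{|I|}t_I=\sum_{J\subseteq E\setminus I}q^{|J|}\,z\big(W_J,E\setminus(I\cup J)\big)\equiv z(W,E\setminus I)\pmod{q^3}.$$
The terms with $J\neq\emptyset$ drop out by (2.2), since $h\ge3$.

Next group the terms by the full set $I'\supseteq I$ on which $\alpha$ vanishes. The same computation, with $W$ and $W^\perp$ exchanged and $\alpha$ replaced by $1/\alpha$, gives
$$t_I=\sum_{I'\supseteq I}q^{|I'|}\,z\big((W^\perp)_{I'},E\setminus I'\big).$$
Modulo $q^3$ this is $0$ if $I\ne\emptyset$ and $z(W^\perp,E)$ if $I=\emptyset$. As $|E|$ is even, inclusion–exclusion yields
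$$A_q=\sum_{I\subseteq E}(-1)^{|I|}z(W,E\setminus I)\equiv z(W^\perp,E)\pmod{q^3}.$$

Finally, the form $\sum_e\alpha_ei_ei'_e$ on $W^\perp$ has determinant $\Psi_G(\alpha)$. Let $n_j$ count the $\alpha\in\mathbb F_q^E$ for which it has corank $j$. Then $n_0=q^{2h}-[\Psi_G]_q$ is divisible by $q^2$. The sum $\sum_jq^jn_j$ counts pairs $(\alpha,i)$ with $i$ in the radical. Each $i$ imposes at most $h$ linear conditions on $\alpha$, so this sum is divisible by $q^h$. Hence $q\mid n_1$, and by (2.1)
$$z(W^\perp,E)=\sum_jq^{2j}n_j\equiv n_0\equiv-[\Psi_G]_q\pmod{q^3}.\qquad\square$$

### 2.2. Hodge numbers and Frobenius

For a variety $Z$ over $\mathbb Q$, write $H^a_c(Z)$ for its compactly supported cohomology with its mixed Hodge structure, and $H^a_c(Z)_\ell$ for the corresponding $\ell$-adic representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. The functors $\mathrm{Gr}_F^j$ attached to the Hodge filtration are exact, and they vanish on $H^a_c(Z)$ for $j<0$.

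**Theorem 2.4** ([Del]; part (d) is Theorem 4.1 and Corollary 4.2 of [Kov]) —

(a) *Let $Z$ be smooth of dimension $m$, with a smooth compactification $\overline Z$ whose boundary $\partial$ has simple normal crossings. Then $F^jH^m(Z)$ is the image of $\mathbb H^m(\overline Z,\Omega^{\ge j}(\log\partial))$. The space $F^mH^m(Z)$ is identified with the **logarithmic** $m$-forms: those regular on $Z$ with at most a simple pole along every divisor of every smooth birational model.*

(b) *For $Z$ as in (a), $\mathrm{Gr}^j_FH^m_c(Z)$ is dual to $\mathrm{Gr}_F^{m-j}H^m(Z)$.*

(c) *For any $Z$, $\mathrm{Gr}_F^0H^a_c(Z)=0$ when $a>\dim Z$.*

(d) *If $Z$ is the complement of a closed subscheme with ideal sheaf $\mathcal I$ in a projective variety $P$, then $H^a(P,\mathcal I)$ surjects onto $\mathrm{Gr}^0_FH^a_c(Z)$.*

We normalize Hodge–Tate weights so that $\mathbb Q_\ell(-1)$ has weight $1$. We write $v_p$ for the $p$-adic valuation with $v_p(p)=1$.

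**Lemma 2.5** — *Let $Z$ be a variety over $\mathbb Q$.*

(a) *The representation $H^a_c(Z)_\ell$ is Hodge–Tate at $\ell$, and the weight $j$ has multiplicity $\dim\mathrm{Gr}^j_FH^a_c(Z)$. For $Z'\subseteq Z$ open, the map $H^a_c(Z')\to H^a_c(Z)$ has the same rank on $\mathrm{Gr}_F^j$ as its $\ell$-adic version has on the part of weight $j$.*

(b) *For almost all $p$, every composition factor $N$ of every $H^a_c(Z)_p$ is crystalline at $p$, and*
$$\#Z(\mathbb F_{p^r})=\sum_a(-1)^a\sum_N\mathrm{tr}\big(\varphi^r\mid D_{\rm cris}(N)\big)\qquad\text{for all }r\ge1 .$$
*The sum of the $k$ smallest valuations of the eigenvalues of $\varphi$ on $D_{\rm cris}(N)$ is at least the sum of the $k$ smallest Hodge–Tate weights of $N$.*

*Proof.* The first assertion of (a) is the comparison theorem for compact supports [Kis]. For the second, take the part of weight $j$ in the excision sequence of each theory. The two exact sequences have terms of equal dimensions, so their maps have equal ranks.

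For (b), resolution of singularities and excision give finitely many smooth projective varieties over $\mathbb Q$ with two properties. Their cohomology contains all the composition factors in question. Also, one integer combination of them has both the Euler characteristic of $Z$, in the Grothendieck group of Galois representations, and the point counts of $Z$ in almost all characteristics. At their primes of good reduction, apply the crystalline comparison theorem [Fal] and the crystalline trace formula. The last assertion is weak admissibility [Fon]. $\square$

**Lemma 2.6** — *Let $\beta_1,\dots,\beta_k\in\overline{\mathbb Q}_p^\times$ be distinct and let $e_i\in\mathbb Z$. If $v_p(\sum_i e_i\beta_i^r)\ge r$ for all $r\ge1$, then $e_i=0$ whenever $v_p(\beta_i)<1$.*

*Proof.* The power series of $\sum_i e_i\beta_it/(1-\beta_it)$ converges for $|t|_p<p$, so this function has no pole in that disc. $\square$

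## 3. The conformal quotient

Completion restores the conformal symmetry of the Feynman integrand [Sch10]. To make this symmetry linear we place the vertices on a null cone in six dimensions.

### 3.1. Set-up

Let $V=\mathbb Q^6$, with the symmetric bilinear form for which $\langle x,x\rangle=2(x^1x^2+x^3x^4+x^5x^6)$. Let $C$ be the cone $\langle x,x\rangle=0$, and let $C^\times=C\setminus\{0\}$. A point $x\in C^n$ assigns a null vector $x_v$ to each vertex of $\Gamma$. Its **Gram matrix** is $(\langle x_u,x_v\rangle)$. The group $SO=SO(V)$ acts on $C^n$, and so does the torus $\mathbb T=\mathbb G_m^n$, which rescales the vectors separately. Put
$$R=\mathcal O(C^n)^{SO},\qquad m=5n-15 .$$
Let $\widetilde Y\subseteq(C^\times)^n$ be the open set where the Gram matrix has rank at least $5$. Geometric statements are made over $\mathbb C$.

**Lemma 3.1** —

(a) *$R$ is a Cohen–Macaulay domain, generated by the Gram entries and the determinants of six of the vectors.*

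(b) *The image $Y$ of $\widetilde Y$ in $\operatorname{Spec}R$ is open and smooth of dimension $m$, and $\pi:\widetilde Y\to Y$ is a principal $SO$-bundle.*

(c) *The complement of $\widetilde Y$ in $(C^\times)^n$ has codimension at least $n-4$. The locus in $\operatorname{Spec}R$ of Gram rank at most $4$ has dimension at most $3n$.*

*Proof.* The ring $\mathcal O(V^n)^{SO}$ has the stated generators by classical invariant theory, and it is Cohen–Macaulay by [HR]. The invariants $\langle x_v,x_v\rangle$ form a regular sequence in $\mathcal O(V^n)$, hence also in its direct summand $\mathcal O(V^n)^{SO}$. The quotient by them is $R$, which is a domain because $C^n$ is integral.

If the Gram rank is at least $5$, the vectors span a nondegenerate subspace whose dimension is that rank. So $\widetilde Y$ is the full preimage of the open set where the Gram matrix has rank at least $5$ and no zero row. By Witt's theorem each fibre is a single orbit with trivial stabilizer, and Luna's slice theorem [Lun] gives (b).

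If the Gram rank is at most $4$, the span either has dimension at most $4$ or is a degenerate hyperplane. In both cases it is orthogonal to a null line. Null lines form a family of dimension $4$, and the null vectors orthogonal to one of them form a variety of dimension $4$. So such configurations have dimension at most $4+4n$, while $\dim C^n=5n$. On this locus all the determinants vanish, since their squares are minors of the Gram matrix up to sign. A point of the quotient is therefore just a Gram matrix. It is also the Gram matrix of $n$ null vectors in $\mathbb C^4$, which gives the bound $3n$. $\square$

For an edge $e=uv$ of $\Gamma$ let $f_e=\langle x_u,x_v\rangle$. Let $S$ be the set of vertices of $G$ which are not adjacent to $\infty$ in $\Gamma$, and put
$$f=\prod_{e\in E(\Gamma)}f_e,\qquad f^+=f\prod_{v\in S}\langle x_v,x_\infty\rangle .$$

**Definition 3.2** — Define three varieties of dimension $m$ over $\mathbb Q$ by
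$$X=\operatorname{Spec}R[1/f^+],\qquad B=\{y\in Y: f(y)\neq0\},\qquad B^+=X\cap Y .$$

Thus $B^+$ is open in both $X$ and $B$. The variety $X$ will compute the $c_2$-invariant, the variety $B$ will have the Hodge gap, and $B^+$ will let us pass between them.

### 3.2. Counting points

**Proposition 3.3** — *For almost all $p$ and every power $q$ of $p$,*
$$\#X(\mathbb F_q)\equiv(-1)^nc_2^{(q)}(G)\pmod q .$$

*Proof.* Let $U\subseteq C^n$ be the locus $f^+\ne0$. Take $p$ odd and large enough that the map $U\to X$ and its principal bundle structure over $B^+$ spread out to characteristic $p$. Congruences below are in $\mathbb Z_{(p)}$.

There are $(q^3-1)(q^2+1)$ choices of $x_\infty\in C^\times(\mathbb F_q)$, all equivalent under $SO$ to $(0,0,0,0,0,1)$. For this choice, each other vector has $x_v^5\ne0$, and so is uniquely of the form $\lambda_v(y_v,1,-Q(y_v))$ with $\lambda_v\ne0$ and $y_v\in\mathbb F_q^4$. Then $\langle x_u,x_v\rangle=-\lambda_u\lambda_vQ(y_u-y_v)$. Therefore
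$$\#U(\mathbb F_q)=(q^3-1)(q^2+1)(q-1)^{n-1}q^4A_q .$$
Since $\#SO(\mathbb F_q)=q^6(q^2-1)(q^3-1)(q^4-1)$, Proposition 2.3 gives
$$\frac{\#U(\mathbb F_q)}{\#SO(\mathbb F_q)}=\frac{(q-1)^{n-1}A_q}{q^2(q^2-1)^2}\equiv(-1)^nc_2^{(q)}(G)\pmod q .$$
It remains to show that the fibre over each $b\in X(\mathbb F_q)$ contributes $1$ modulo $q$ to this ratio. If $b\in B^+$, the contribution is exactly $1$ by Lang's theorem.

Otherwise $b$ is a Gram matrix of rank $s\le4$. The vertex $\infty$ and the ends of any edge of $G$ give a nonzero principal minor of size $3$, so $s\in\{3,4\}$. Choose $s$ vertices with nonzero principal minor. Their Gram matrix is realized in $\mathbb F_q^6$, by vectors spanning a nondegenerate subspace $L$. By Witt's theorem there are $\#SO(\mathbb F_q)/\#SO(L^\perp)$ realizations.

For each realization, the components in $L$ of the other $n-s$ vectors are determined. Their components in $L^\perp$ must have zero Gram matrix, so they lie on a common null line. If $L^\perp$ has $k$ null lines, the contribution is thus $(1+k(q^{n-s}-1))/\#SO(L^\perp)$. According as $L^\perp$ is a split plane, a nonsplit plane, or three-dimensional, this equals
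$$\frac{2q^{n-4}-1}{q-1},\qquad\frac1{q+1},\qquad\frac{q^{n-2}+q^{n-3}-q}{q(q^2-1)} .$$
All three are $1$ modulo $q$. $\square$

## 4. The Hodge gap

The main step is to show that $F^{m-1}H^m(B)$ has dimension at most one. This only involves the zeroth and first cohomology of vector bundles. We can therefore discard subsets of codimension three instead of resolving singularities.

### 4.1. Set-up

Let $D_e\subseteq Y$ be the divisor $f_e=0$, and let $D=\sum_eD_e$. Let $\Delta\subseteq D$ be the union of the triple intersections of the $D_e$ and the loci where the vectors at the two ends of an edge are proportional. Put $Y^\circ=Y\setminus\Delta$. This set is stable under $\mathbb T$, and $B=Y^\circ\setminus D$.

**Lemma 4.1** — *The set $\Delta$ has codimension at least $3$. On $Y^\circ$ each $D_e$ is smooth and $D$ has simple normal crossings.*

*Proof.* We may check this on $\widetilde Y$. Proportionality of two vectors is a condition of codimension $4$, so we remove these loci first. Away from them, the differential of $\langle x_u,x_v\rangle$ in the variable $x_v\in C^\times$ is nonzero.

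The edges of a forest can be ordered so that each has an endpoint not on any earlier edge. The corresponding $f_e$ therefore have independent differentials. As $\Gamma$ is simple, this covers every set of at most three edges except a triangle.

For a triangle, the first two vectors are orthogonal, which is one condition, and they span a totally isotropic plane. The null vectors orthogonal to that plane form a variety of dimension $3$, which has codimension $2$ in $C$. So this intersection also has codimension $3$. $\square$

On $C^\times$, the residue of $d^6x/\langle x,x\rangle$ is a nowhere vanishing $SO$-invariant volume form, homogeneous of degree $4$. Take the product of these forms over all vertices, and contract it with the 15 vector fields given by a basis of $\mathfrak{so}(V)$. Since $SO$ is unimodular, the result descends to a nowhere vanishing $m$-form $\eta$ on $Y$, of degree $4$ in each $x_v$.

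Because $\Gamma$ is 4-regular, $f$ also has degree $4$ in each $x_v$. Hence
$$\omega=\eta/f$$
is a $\mathbb T$-invariant generator of $\Omega^m(\log D)$ on $Y^\circ$. Write $\Theta$ for the tangent sheaf. Contraction with $\omega$ gives $\mathbb T$-equivariant isomorphisms
$$\mathcal O\cong\Omega^m(\log D),\qquad\Theta(-\log D)\cong\Omega^{m-1}(\log D).\tag{4.1}$$

### 4.2. Rigidity of the propagators

We use two standard facts. Taking invariants under $\mathbb T$ or $SO$ is exact. Also, removing a closed subset of codimension $c$ from a smooth variety does not change $H^i$ of a vector bundle for $i\le c-2$.

**Lemma 4.2** — *On $Y^\circ$ we have*
$$H^0(\mathcal O)^{\mathbb T}=H^0(\mathcal O(D_e))^{\mathbb T}=\mathbb C,\qquad H^1(\mathcal O)^{\mathbb T}=H^1(\Theta)^{\mathbb T}=0 .$$

*Proof.* By Lemma 4.1 we may compute on $Y$. For a vector bundle $\mathcal F$ on $Y$ we have $H^i(Y,\mathcal F)=H^i(\widetilde Y,\pi^*\mathcal F)^{SO}$. By Lemma 3.1(c), restriction from $(C^\times)^n$ to $\widetilde Y$ preserves the cohomology of vector bundles in degrees up to $2$. Finally, $\mathbb T$-invariant cohomology on $(C^\times)^n$ is cohomology on $\mathcal Q^n$, where $\mathcal Q\subset\mathbb P^5$ is the smooth quadric.

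We have $H^0(\mathcal Q^n,\mathcal O)=\mathbb C$ and $H^i(\mathcal Q^n,\mathcal O)=0$ for $i>0$. This gives both claims about $\mathcal O$.

An invariant section of $\mathcal O(D_e)$, with $e=uv$, has the form $g/f_e$ with $g$ an $SO$-invariant bilinear form in $x_u$ and $x_v$. Every such $g$ is a multiple of $f_e$.

The tangent bundle of $(C^\times)^n$ descends to an extension of $\Theta_{\mathcal Q^n}$ by $\mathcal O^n$. A smooth quadric has $H^1(\mathcal Q,\Theta)=0$, so the Künneth formula gives $H^1(\widetilde Y,\Theta_{\widetilde Y})^{\mathbb T}=0$. We also have $H^2(\widetilde Y,\mathcal O)^{\mathbb T}=0$. The exact sequence
$$0\to\mathfrak{so}(V)\otimes\mathcal O\to\Theta_{\widetilde Y}\to\pi^*\Theta_Y\to0$$
now shows that $H^1(\widetilde Y,\pi^*\Theta_Y)^{\mathbb T}=0$. $\square$

**Proposition 4.3** — *The space $F^{m-1}H^m(B)$ is contained in the span of the class of $\omega$.*

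*Proof.* On $Y^\circ$ there are $\mathbb T$-equivariant exact sequences
$$0\to\mathcal O\to\mathcal O(D_e)\to\mathcal O_{D_e}(D_e)\to0,$$
$$0\to\Theta(-\log D)\to\Theta\to\bigoplus_e\mathcal O_{D_e}(D_e)\to0 .$$
By Lemma 4.2, the first gives $H^0(\mathcal O_{D_e}(D_e))^{\mathbb T}=0$, and then the second gives $H^1(\Theta(-\log D))^{\mathbb T}=0$.

Let $\mathcal H=\mathbb H^m(Y^\circ,\Omega^{\ge m-1}(\log D))$. It lies in an exact sequence
$$H^0(Y^\circ,\Omega^m(\log D))\to\mathcal H\to H^1(Y^\circ,\Omega^{m-1}(\log D)).$$
These groups are algebraic representations of $\mathbb T$, as one sees from a $\mathbb T$-stable affine cover. By (4.1), the invariants on the left are $\mathbb C\omega$ and those on the right vanish. So $\mathcal H^{\mathbb T}$ is spanned by the image of $\omega$.

Since $\mathbb T$ is connected, it acts trivially on $H^m(B)$. The image of $\mathcal H$ in $H^m(B)$ therefore equals the image of $\mathcal H^{\mathbb T}$.

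Now compactify $Y^\circ$, and resolve without changing $Y^\circ$, where $D$ already has simple normal crossings [Sza]. This gives a compactification $\overline B$ of $B$ as in Theorem 2.4(a), containing $Y^\circ$ as an open set, with $\partial\cap Y^\circ=D\cap Y^\circ$. The map $\mathbb H^m(\overline B,\Omega^{\ge m-1}(\log\partial))\to H^m(B)$, whose image is $F^{m-1}H^m(B)$, factors through $\mathcal H$. $\square$

### 4.3. Passing to the decompletion

The variety $B^+$ has more boundary divisors than $B$, but they support no new logarithmic forms.

**Proposition 4.4** — *Restriction $F^mH^m(B)\to F^mH^m(B^+)$ is an isomorphism.*

*Proof.* By Theorem 2.4(a) this map is restriction of logarithmic forms, so it is injective. Let $\theta$ be a logarithmic $m$-form on $B^+$. Such forms inject into cohomology, so $\theta$ is $\mathbb T$-invariant. It has at most simple poles on $Y$. Hence $\theta=g\eta/f^+$, where $g$ is an $SO$-invariant polynomial which is linear in each $x_v$ with $v\in S$, of degree $|S|$ in $x_\infty$, and independent of the other vectors.

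Set $x_\infty=(0,0,0,0,0,1)$. Consider the element of $SO$ which multiplies the fifth coordinate by $t^{-1}$ and the sixth by $t$. It multiplies $x_\infty$ by $t$, so it must multiply the resulting multilinear form in $(x_v)_{v\in S}$ by $t^{-|S|}$. The only monomial with this property is $\prod_{v\in S}x_v^5=\prod_{v\in S}\langle x_v,x_\infty\rangle$.

As $SO$ is transitive on $C^\times$, it follows that $g$ is a constant multiple of $\prod_{v\in S}\langle x_v,x_\infty\rangle$. So $\theta$ is a multiple of $\omega$. In particular $\theta$ is regular on $B$, and hence logarithmic on $B$. $\square$

**Proposition 4.5** — *We have $\mathrm{Gr}^0_FH^a_c(X)=0$ for $a\ne m$. The map $H^m_c(B^+)\to H^m_c(X)$ is an isomorphism on $\mathrm{Gr}_F^0$.*

*Proof.* For $a>m$ use Theorem 2.4(c). For $a<m$, grade $R$ by total degree and put $P=\operatorname{Proj}R[t]$ with $\deg t=1$. Then $X$ is the complement of the subscheme $tf^+=0$. Its ideal sheaf is associated with the graded module $R[t](-k)$, where $k=\deg(tf^+)>0$.

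The ring $R[t]$ is Cohen–Macaulay of dimension $m+1$, so its local cohomology at the irrelevant ideal vanishes in degrees up to $m$. It also has no elements of negative degree. The ideal sheaf therefore has no cohomology in degrees below $m$, and Theorem 2.4(d) applies.

By Lemma 3.1(c), $\dim(X\setminus B^+)\le3n<m-1$, since $n\ge9$. So $H_c^{m-1}$ and $H_c^m$ of this complement have no $\mathrm{Gr}_F^0$. The excision sequence gives the second assertion. $\square$

### 4.4. Completing the Hodge gap

**Theorem 4.6** — *Let $G$ be a $\phi^4$ graph.*

(a) *Among the composition factors of the mixed Hodge structures $H^a_c(X)$, counted with multiplicity, at most one has $\mathrm{Gr}^0_F\ne0$. If such a factor $M$ exists, it occurs in degree $m$ and satisfies*
$$\dim\mathrm{Gr}^0_FM=1,\qquad\mathrm{Gr}^1_FM=0 .$$

(b) *For every prime $\ell$, at most one composition factor of the representations $H^a_c(X)_\ell$ has the Hodge–Tate weight $0$. If such a factor $M_\ell$ exists, it occurs in degree $m$, the weight $0$ has multiplicity one in it, and all its other weights are at least $2$.*

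*Proof.* By Proposition 4.5, only degree $m$ is relevant. Consider the maps
$$H^m_c(X)\longleftarrow H^m_c(B^+)\longrightarrow H^m_c(B).$$
Both are isomorphisms on $\mathrm{Gr}^0_F$: the first by Proposition 4.5, and the second by Proposition 4.4 and duality. By Proposition 4.3 and duality,
$$\dim\mathrm{Gr}^0_FH^m_c(B)+\dim\mathrm{Gr}^1_FH^m_c(B)\le1 .$$
So $\mathrm{Gr}^0_F$ has the same dimension, $0$ or $1$, in all three groups. If the dimension is $1$, the composition factor carrying it lies in the image of each map, and so is common to all three groups. Moreover $\mathrm{Gr}^1_FH^m_c(B)=0$ in that case. This proves (a).

By Lemma 2.5(a), the same argument applies to the $\ell$-adic groups, with Hodge–Tate weights in place of $\mathrm{Gr}_F$. This proves (b). $\square$

## 5. Ruling out curves

We can now combine the point count of Section 3 with the gap of Section 4. The gap leaves no room for a Frobenius eigenvalue of valuation strictly between $0$ and $1$.

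**Theorem 5.1** — *Let $G$ be a $\phi^4$ graph. For almost all primes $p$ there is a $u_p\in\mathbb Z_p^\times\cup\{0\}$ such that*
$$c_2^{(p^r)}(G)\equiv-u_p^{\,r}\pmod{p^r}\qquad\text{for all }r\ge1 .$$
*In particular, for these $p$, if $c_2^{(p)}(G)=0$ then $c_2^{(p^r)}(G)=0$ for all $r$.*

*Proof.* Take $p$ satisfying Proposition 3.3, and Lemma 2.5(b) for $X$. Apply Theorem 4.6(b) with $\ell=p$. Every composition factor other than $M_p$ has Hodge–Tate weights at least $1$, so all its Frobenius eigenvalues have valuation at least $1$.

On $M_p$ the valuations are nonnegative, and the sum of any two of them is at least $2$. So at most one eigenvalue, counted with multiplicity, has valuation below $1$. Such an eigenvalue is fixed by $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. It therefore lies in $\mathbb Q_p$ and has valuation $0$. Call it $u_p$, and put $u_p=0$ if there is none.

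The trace formula now gives $\#X(\mathbb F_{p^r})\equiv(-1)^mu_p^{\,r}\pmod{p^r}$. Since $m+n=6n-15$ is odd, the result follows from Proposition 3.3. $\square$

**Theorem 5.2** (No curves) — *Let $G$ be a $\phi^4$ graph.*

(a) *Let $a_k\in\mathbb Z$ be the Fourier coefficients of a weight $2$ newform on $\Gamma_0(N)$. There are infinitely many primes $p$ for which the congruence $c_2^{(q)}(G)\equiv-a_q\pmod q$ fails at $q=p$ or at $q=p^2$. The same holds with $a_q$ replaced by $q+1-\#E(\mathbb F_q)$, for any elliptic curve $E$ over $\mathbb Q$.*

(b) *Let $Z$ be a variety over $\mathbb Q$ of dimension at most one, possibly singular, reducible or not complete. Suppose that there are $\varepsilon=\pm1$ and $k\in\mathbb Z$ with*
$$c_2^{(q)}(G)\equiv\varepsilon\,\#Z(\mathbb F_q)+k\pmod q\tag{5.1}$$
*for all powers $q$ of almost all primes. Then every one-dimensional component of $Z_{\overline{\mathbb Q}}$ has geometric genus zero.*

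*Proof.* The newform in (a) corresponds to an elliptic curve $E$ over $\mathbb Q$. By Elkies [Elk], every such curve has infinitely many good primes with $a_p=0$. Take one which is odd and satisfies Theorem 5.1. If the congruence holds at $p$, then $u_p=0$, and so $c_2^{(p^2)}(G)=0$. But $a_{p^2}=-p$ and $p^2+1-\#E(\mathbb F_{p^2})=-2p$, and neither is divisible by $p^2$.

For (b), let $J$ be the Jacobian of the smooth projective model of the one-dimensional part of $Z$. It is an abelian variety over $\mathbb Q$, whose dimension $g$ is the sum of the genera in question. For almost all $p$,
$$\#Z(\mathbb F_{p^r})=-\sum_{i=1}^{2g}\beta_i^r+\cdots,$$
where the $\beta_i$ are the Frobenius eigenvalues of $J$. The omitted terms are signed $r$-th powers of roots of unity and of $p$ times roots of unity. The $\beta_i$ have complex absolute value $\sqrt p$, so they cannot cancel against these terms or against $k$.

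The $\beta_i$ come in pairs $\beta,\,p/\beta$, so at least $g$ of them have valuation at most $1/2$. By Theorem 5.1 and Lemma 2.6, at most one of them has valuation below $1$, and that one is a unit. So $g\le1$. If $g=1$, then $J$ is an elliptic curve over $\mathbb Q$ which is ordinary at almost all primes, contradicting Elkies' theorem. $\square$

## 6. Higher dimensions

Suppose the Hodge structure $M$ of Theorem 4.6 exists and has weight $w$. By Hodge symmetry $w\neq1$. For $w=2$ and $w=3$ its Hodge numbers must be $(1,0,1)$ and $(1,0,0,1)$, so $M$ has rank two. Larger rank first becomes possible at $w=4$. This agrees with the conjecture in [Sch21] that $\phi^4$ sequences not matched by modular forms begin in dimension four. For K3 surfaces we can draw the conclusion from the $c_2$-invariant itself.

### 6.1. Set-up

Let $Z$ be a K3 surface over $\mathbb Q$ of geometric Picard rank $\rho$. Let $T_\ell$ be the transcendental part of its second $\ell$-adic cohomology. Its Hodge–Tate weights are $0,1,2$, with multiplicities $1,\,20-\rho,\,1$. We need two known properties.

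First, $T_\ell$ is absolutely irreducible. To see this, recall that the Hodge endomorphisms of the transcendental part form a field $K$ acting faithfully on $H^{2,0}$ [Zar]. They are absolutely Hodge, the representation $T_\ell$ is semisimple, and its commutant over a large enough number field is $K\otimes\mathbb Q_\ell$ [And]. A Galois-invariant element of $K$ acts on the one-dimensional $\mathbb Q$-vector space $H^0(Z,\Omega^2)$, and so is rational. The commutant over $\mathbb Q$ is therefore $\mathbb Q_\ell$.

Second, over a large enough number field, $Z$ has ordinary reduction at a set of primes of density one [BZ]. At an ordinary prime of degree one, exactly one Frobenius eigenvalue on $H^2$ is a $p$-adic unit, and the others have valuation at least $1$.

### 6.2. Completing the K3 case

**Theorem 6.1** — *Let $G$ be a $\phi^4$ graph and let $Z$ be a K3 surface over $\mathbb Q$. If (5.1) holds for all powers of almost all primes, then $\rho=20$. Consequently the transcendental part of $Z$ is modular of weight $3$.*

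*Proof.* Fix $\ell$. Let $H$ be the Zariski closure of the image of Galois on the direct sum of $T_\ell$ and all composition factors of the $H^a_c(X)_\ell$. Its identity component $H^0$ is reductive. Extend scalars to $\overline{\mathbb Q}_\ell$ and fix a maximal torus $\mathbb S$. In this proof, "character" means a character of $\mathbb S$ occurring in the representation named.

Choose a number field over which the Galois image lies in $H^0$ and the ordinary primes have density one. By the Chebotarev theorem, Frobenius elements avoid any proper closed conjugation-invariant subset of $H^0$ at a set of primes of density one [Ser]. So we can choose a large ordinary prime of degree one, above a rational prime $p$, with the following property. The semisimple part of its Frobenius is conjugate to an $s\in\mathbb S$ at which distinct characters of our direct sum take distinct values. Fix an embedding of the algebraic numbers in $\overline{\mathbb Q}_p$.

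Let $u$ be the unit eigenvalue on $H^2$. It occurs in $T_\ell$, say as $\chi(s)$, and it has complex absolute value $p$, so $u\ne1$. By (5.1) and Proposition 3.3,
$$\#X(\mathbb F_{p^r})\equiv(-1)^n(\varepsilon u^r+\varepsilon+k)\pmod{p^r}.$$
The $\ell$-adic trace formula and Lemma 2.6 show that $u$ is an eigenvalue of $s$ on some composition factor $N$ of some $H^a_c(X)_\ell$. By the choice of $s$, the character $\chi$ occurs in $N$.

Among the characters of $T_\ell$, the character $\chi$ is the unique minimizer of the linear function $\chi'\mapsto v_p(\chi'(s))$. It is therefore extremal in an irreducible $H^0$-summand $T'$ of $T_\ell$. The set of characters of a representation of a connected reductive group is saturated. So $N$, which contains $\chi$, contains every character of $T'$.

Since $T_\ell$ is absolutely irreducible, the normalizer of $\mathbb S$ in $H$ permutes the isomorphism classes of its irreducible $H^0$-summands transitively. The normalizer also preserves the set of characters of $N$. Hence every character of $T_\ell$ occurs in $N$.

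The Hodge–Tate weights of a representation of $H$ are the pairings of its characters with one fixed cocharacter of $\mathbb S$ [Sen]. So every Hodge–Tate weight of $T_\ell$ is one of $N$. In particular $N$ has the weight $0$, and so $N=M_\ell$. By Theorem 4.6(b) it does not have the weight $1$. Thus $20-\rho=0$. Modularity follows from Livné's theorem [Liv]. $\square$

The argument depends on 4-regularity through (4.1). A vertex of higher degree gives the completed integrand a numerator, and then $\Omega^m(\log D)$ is no longer trivialized in this way. This is consistent with the weight 2 forms observed outside $\phi^4$ theory.

Several questions remain. We have not bounded the exceptional primes in Theorem 5.1. We have not shown that the rank two structure with $w=3$ gives a weight 4 modular form at every prime, although the gap supplies the Hodge numbers of a rigid Calabi–Yau threefold. Finally, the version of Conjecture 2.2 which uses primes alone would need a way to recover a motive from its Frobenius traces at $p$ modulo $p$, which the present method does not provide.

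## References

[And] Y. André, *On the Shafarevich and Tate conjectures for hyperkähler varieties*, Math. Ann. 305 (1996).

[BD] F. Brown and D. Doryn, *Framings for graph hypersurfaces*, arXiv:1301.3056.

[BS12] F. Brown and O. Schnetz, *A K3 in $\phi^4$*, Duke Math. J. 161 (2012).

[BS13] F. Brown and O. Schnetz, *Modular forms in quantum field theory*, Commun. Number Theory Phys. 7 (2013).

[BSY] F. Brown, O. Schnetz and K. Yeats, *Properties of $c_2$ invariants of Feynman graphs*, Adv. Theor. Math. Phys. 18 (2014).

[BZ] F. Bogomolov and Yu. Zarhin, *Ordinary reduction of K3 surfaces*, Cent. Eur. J. Math. 7 (2009).

[Del] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971) and 44 (1974).

[Dor] D. Doryn, *The $c_2$ invariant is invariant*, arXiv:1312.7271.

[Elk] N. Elkies, *The existence of infinitely many supersingular primes for every elliptic curve over $\mathbb Q$*, Invent. Math. 89 (1987).

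[EY] M. Esipova and K. Yeats, *A result on the $c_2$ invariant for powers of primes*, arXiv:2206.06835.

[Fal] G. Faltings, *Crystalline cohomology and $p$-adic Galois representations*, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press (1989).

[Fon] J.-M. Fontaine, *Représentations $p$-adiques semi-stables*, Astérisque 223 (1994).

[GK] G. van der Geer and T. Katsura, *On the height of Calabi–Yau varieties in positive characteristic*, Doc. Math. 8 (2003).

[HR] M. Hochster and J. Roberts, *Rings of invariants of reductive groups acting on regular rings are Cohen–Macaulay*, Adv. Math. 13 (1974).

[HY] S. Hu and K. Yeats, *Completing the $c_2$ completion conjecture for $p=2$*, arXiv:2206.07223.

[Kis] M. Kisin, *Potential semi-stability of $p$-adic étale cohomology*, Israel J. Math. 129 (2002).

[Kov] S. Kovács, *DB pairs and vanishing theorems*, arXiv:1009.3536.

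[Liv] R. Livné, *Motivic orthogonal two-dimensional representations of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$*, Israel J. Math. 92 (1995).

[Log] A. Logan, *New realizations of modular forms in Calabi–Yau threefolds arising from $\phi^4$ theory*, J. Number Theory 184 (2018).

[Lun] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

[PY] E. Panzer and K. Yeats, *Feynman symmetries of the Martin and $c_2$ invariants of regular graphs*, arXiv:2304.05299.

[Sch10] O. Schnetz, *Quantum periods: a census of $\phi^4$-transcendentals*, Commun. Number Theory Phys. 4 (2010).

[Sch11] O. Schnetz, *Quantum field theory over $\mathbb F_q$*, Electron. J. Combin. 18 (2011).

[Sch21] O. Schnetz, *Geometries in perturbative quantum field theory*, Commun. Number Theory Phys. 15 (2021).

[Sen] S. Sen, *Lie algebras of Galois groups arising from Hodge–Tate modules*, Ann. of Math. 97 (1973).

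[Ser] J.-P. Serre, *Lectures on $N_X(p)$*, CRC Press (2012).

[Ste] J. Stembridge, *Counting points on varieties over finite fields related to a conjecture of Kontsevich*, Ann. Comb. 2 (1998).

[SY] O. Schnetz and K. Yeats, *$c_2$ invariants of hourglass chains via quadratic denominator reduction*, arXiv:2102.12383.

[Sza] E. Szabó, *Divisorial log terminal singularities*, J. Math. Sci. Univ. Tokyo 1 (1994).

[Zar] Yu. Zarhin, *Hodge groups of K3 surfaces*, J. Reine Angew. Math. 341 (1983).
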